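\documentclass{amsart}
\usepackage{amssymb,colonequals,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{chunk}[equation]{}

\theoremstyle{remark}
\newtheorem{question}[equation]{Question}

\newcommand{\dcat}[1]{\mathsf{D}(#1)}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bs}{\boldsymbol}
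\newcommand{\mbb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\trunc}{\tau_{\leqslant 1}}

\begin{document}

\title[Derived actions in characteristic zero]{The freeness criterion for derived actions\\ fails in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brochard, Iyengar, and Khare proposed a freeness criterion for complexes with derived actions, as a substitute for the patching method of Calegari and Geraghty. We disprove it over every field of characteristic zero. The base ring can be chosen to agree with a regular ring to any prescribed order, and the total homology of the complex is not even faithful. The criterion also fails for complexes with Poincar\'e duality.
\end{abstract}

\maketitle

\section{Introduction}

The patching argument of Taylor and Wiles~\cite{TW} assembles infinitely many auxiliary objects into one that lives over a regular local ring, where depth arguments apply. Brochard's proof~\cite{B1} of de Smit's conjecture shows that a single auxiliary module is enough: if $A\to B$ is a local map of noetherian local rings with $\edim B\le \edim A$, then a finitely generated $B$-module that is flat over $A$ is free over $B$.

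In the work of Calegari and Geraghty~\cite{CG} the modules are replaced by complexes, on which $B$ acts only up to homotopy. Such a \emph{derived action} on an $A$-complex $F$ is a map of $A$-algebras $B\to\End_{\dcat A}(F)$. Brochard, Iyengar, and Khare \cite[Question~1.1]{BIK} asked whether patching can be avoided here too.

\begin{question}
\label{qu:main}
Let $A\to B$ be a map of commutative noetherian local rings. Suppose that $B$ has a derived action on a complex $F$ of finite free $A$-modules that is concentrated in degrees $0,\dots,p$ and has $\hh_0(F)\ne0$. Does the inequality
\[
p\le \edim A-\edim B
\]
force $\hh_0(F)$ to be a free $B$-module?
\end{question}

The answer is positive when $A$ is regular~\cite[Section~6]{CG} and when $F$ resolves a module~\cite{B1,BIK0}. In \cite{BIK} it is shown to be positive when $F$ is quasi-isomorphic to a complex of $B$-modules and, building on \cite{B2}, when $B/\fm_AB$ is a complete intersection. That paper also singles out a weaker conclusion, the faithfulness of $\hh_*(F)$ over $B$, which is the algebraic form of an ``$R=\mbb T$'' theorem.

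Our main result, proved in Section~\ref{se:proof}, is that even this weaker conclusion is false.

\begin{theorem}
\label{th:main}
Let $k$ be a field of characteristic zero and $N\ge2$ an integer. There exist a ring
\[
A=k[x_1,\dots,x_n]/(x_1,\dots,x_n)^N,
\]
a finite local $A$-algebra $B$ with residue field $k$, and a finite free $A$-complex $F$ with a derived $B$-action, with the following properties.
\begin{enumerate}[\quad\rm(1)]
\item The complex $F$ is concentrated in degrees $0,\dots,\edim A-\edim B$.
\item The $B$-module $\hh_0(F)$ is nonzero and cyclic.
\item A nonzero element of $B$ annihilates $\hh_*(F)$.
\end{enumerate}
In particular, Question~\ref{qu:main} has a negative answer.
\end{theorem}

The rings that occur in patching are better and better approximations to a power series ring. Since $N$ is arbitrary, no fixed order of approximation can take the place of regularity in the general criterion. In \cite[Section~5]{BIK} it is asked whether Poincar\'e duality, which holds for the complexes arising in number theory, is of any help. It does not restore freeness; see Section~\ref{se:consequences}.

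\begin{corollary}
\label{co:variants}
Question~\ref{qu:main} has a negative answer in each of the settings below.
\begin{enumerate}[\quad\rm(1)]
\item The ring $A$ is an artinian Gorenstein $\mbb Q$-algebra, and there is an isomorphism $\RHom_A(F,A)\simeq\Sigma^{-p}F$ compatible with the derived $B$-actions.
\item The rings $A$ and $B$ are finite flat $\mbb Z_\ell$-algebras, for any large enough prime $\ell$.
\end{enumerate}
\end{corollary}

To prove the theorem we start from a Koszul complex for which the criterion does hold, and perturb its differential by a term in the socle of $A$. This imposes a new relation on $\hh_0$. The obstruction to keeping the $B$-action depends on the homotopies that witness the relations of $B$. A derived action does not remember these homotopies, so one may change them, and in Section~\ref{se:deformation} we give conditions under which this removes the obstruction. There remain two things to construct: a syzygy to be the source of the perturbation, in Section~\ref{se:syzygy}, and an element to be its target, in Section~\ref{se:family}.

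In characteristic zero the first of these is the main difficulty. The syzygy must be a minimal one although its coefficients lie in the ideal itself, and Euler's formula rules this out for all quasi-homogeneous ideals; see Lemma~\ref{le:euler}. We get around this by means of the following result, proved in Appendix~\ref{se:appendix}.

\begin{theorem}
\label{th:identity}
Let $k$ be a field of characteristic zero and $c\ge3$ an integer. There exist a polynomial ring $S$ over $k$, with $\fn$ the ideal generated by its variables, an $\fn$-primary ideal $I$, and an ideal $J\subseteq\fn$, such that
\[
I^c\cap J^c\not\subseteq \fn(I\cap J)+IJ\,.
\]
\end{theorem}

The same use of Euler's formula underlies the question of Eisenbud and Mazur \cite{EM} on minimal generators lying in symbolic squares. No result on that question is used here.

The length $p$ of our complexes is very large, and our base rings are not the group algebras of the Taylor--Wiles method. We make no claim about Question~\ref{qu:main} for those rings, or for small $p$.

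\section{Preliminaries}
\label{se:preliminaries}

From now on $k$ is a field of characteristic zero and $N\ge 2$ is an integer. Unadorned tensor products are over $k$, and $[-,-]$ is the graded commutator. The word \emph{degree} refers to the homological grading of a complex; an internal degree is called a \emph{weight}. If $Y$ is a complex in non-negative degrees, $\trunc Y$ denotes its quotient $Y_1/dY_2\to Y_0$. The Koszul complex $K(\bs f;R)$ on a sequence $\bs f$ in a commutative ring $R$ is viewed as a dg algebra, with exterior generators $e_i$ satisfying $de_i=f_i$.

\subsection*{The standard complex}
The following notation is in force in this section and the next.

\begin{chunk}
\label{ch:standard}
Let $P=k[u_1,\dots,u_m]$, and let $\bs f=f_1,\dots,f_n$ generate an ideal with radical $(\bs u)$. Set $A\colonequals k[x_1,\dots,x_n]/(\bs x)^N$, with maximal ideal $\fm$, and
\[
K\colonequals K(\bs f;P)\,,\qquad V\colonequals \hh_*(K)\,,\qquad X\colonequals K(\bs f-\bs x;A\otimes P)\,.
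\]
The ring $B\colonequals\hh_0(X)=P/(\bs f)^N$ is a finite local $A$-algebra, and $V_0=P/(\bs f)$. A bar denotes reduction modulo $\fm$.

The complex $X$ is bounded and consists of free $A$-modules, with $\ov X=K$. The space $V$ is finite dimensional, and $V_i=0$ for $i>n-m$ by the depth sensitivity of Koszul complexes \cite[Section~1.6]{BH}. Hence $X$ is homotopy equivalent to a finite free $A$-complex $G$, concentrated in degrees $0,\dots,n-m$, with $dG\subseteq\fm G$ and $\ov G=V$. We call $G$ the \emph{standard complex} of $\bs f$. Since $G$ is minimal, one can choose morphisms $\iota\colon G\to X$ and $\pi\colon X\to G$, and a homotopy $\theta$, with
\[
\pi\iota=\id\qquad\text{and}\qquad \id-\iota\pi=[d,\theta]\,.
\]
\end{chunk}

\subsection*{Derived actions}
Let $\Pi$ be the free associative $k$-algebra on $u_1,\dots,u_m$. Let $\mc R$ be the family in $\Pi$ made up of the commutators $u_iu_j-u_ju_i$ and of lifts $r_1,\dots,r_n$ of $f_1,\dots,f_n$. For $r=r_i$ put $x_r=x_i$ and $e_r=e_i$; for a commutator put $x_r=0$ and $e_r=0$. Then $B$ is the quotient of $A\otimes\Pi$ by the elements $r-x_r$. A derived $B$-action on $G$ is therefore given by endomorphisms $U_1,\dots,U_m$ of the complex $G$ for which there are maps $h_r$ of degree one with
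\begin{equation}
\label{eq:action}
r(U)-x_r\id=[d,h_r]\qquad\text{for $r\in\mc R$.}
\end{equation}

\subsection*{Postnikov classes}
A derivation $\nu$ from $\Pi$ to a $\Pi$-bimodule is determined by the elements $\nu(u_j)$, which can be chosen freely. For $V_0$-modules $M$ and $M'$ set
\[
E(M,M')\colonequals\frac{\Hom_k(M,M')^{\mc R}}{\{(\nu(r))_{r\in\mc R}\mid \nu\colon\Pi\to\Hom_k(M,M')\text{ a derivation}\}}\,.
\]
Classes in this space can be composed on either side with $V_0$-linear maps. Write $\chi_i\in E(M,M)$ for the class of the family that is $\id_M$ at $r_i$ and zero elsewhere. These classes commute with all $V_0$-linear maps.

Let $Y$ be a dg $K$-module in non-negative degrees. We need an explicit form of its first Postnikov invariant. Choose a $k$-linear section $\sigma\colon\hh_0(Y)\to Y_0$, and a derivation $\nu\colon\Pi\to\Hom_k(\hh_0(Y),Y_1)$ with $d\nu(a)=a\sigma-\sigma a$ for all $a\in\Pi$; it suffices to arrange this for $a=u_j$. Since $\sigma r=0$ for $r\in\mc R$, the maps $e_r\sigma-\nu(r)$ take values in cycles. They define a class
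\[
\kappa(Y)\in E(\hh_0(Y),\hh_1(Y))\,.
\]
Two choices of $\nu$ differ by a derivation with values in cycles. Replacing $\sigma$ by $\sigma+d\rho$, and $\nu(a)$ by $\nu(a)+a\rho-\rho a$, changes $e_r\sigma-\nu(r)$ by $-de_r\rho$. Thus $\kappa(Y)$ does not depend on the choices. It follows that each morphism $\phi\colon Y\to Y'$ of such dg modules satisfies
\begin{equation}
\label{eq:natural}
\hh_1(\phi)\,\kappa(Y)=\kappa(Y')\hh_0(\phi)\,.
\end{equation}
Indeed, both sides are obtained by applying the construction above to a lift $\hh_0(Y)\to Y'_0$ of $\hh_0(\phi)$, and the same argument shows that the lift does not matter.

\begin{lemma}
\label{le:transfer}
There are $U_j$ and $h_r$ on $G$ satisfying \eqref{eq:action}, such that $\ov U_j$ is multiplication by $u_j$ on $V$, and the maps $\ov h_r\colon V_0\to V_1$ represent $\kappa(K)$.
\end{lemma}

\begin{proof}
Set $U_j=\pi u_j\iota$. Make $\Hom_A(G,X)$ a $\Pi$-bimodule by means of the $u_j$ and the $U_j$, and let $\nu$ be the derivation with $\nu(u_j)=\theta u_j\iota$. The equality $[d,\nu(a)]=a\iota-\iota\, a(U)$ holds for $a=u_j$, and hence for all $a$. As $[d,e_r]=r-x_r$ on $X$, one gets
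\[
[d,e_r\iota-\nu(r)]=\iota\,(r(U)-x_r\id)\,.
\]
So $h_r\colonequals\pi(e_r\iota-\nu(r))$ satisfies \eqref{eq:action}. Modulo $\fm$ and in degree zero, this is the formula defining $\kappa(K)$, with $\sigma=\ov\iota$.
\end{proof}

\section{Perturbing the standard complex}
\label{se:deformation}

The purpose of this section is to establish a sufficient condition for the failure of the criterion. Let $y$ be a new variable and set
\[
A'\colonequals k[\bs x,y]/(\bs x,y)^N\,,\qquad B'\colonequals A'\otimes_AB=P[y]/(\bs f,y)^N\,,\qquad \eta\colonequals y^{N-1}\,.
\]
The element $\eta$ lies in the socle of $A'$, and $\eta B'\cong V_0$. Given a $k$-linear endomorphism $\delta$ of $V$, we write $\eta\delta$ for the $A'$-linear map
\[
A'\otimes_AG\longrightarrow V\xrightarrow{\ \delta\ }V\cong\eta(A'\otimes_AG)\subseteq A'\otimes_AG\,.
\]

\begin{proposition}
\label{pr:perturb}
Let $\phi\colon K\to K'$ be a morphism of dg $K$-modules in non-negative degrees, and $L$ a $V_0$-module. Let $\lambda'\colon\hh_1(K')\to L$ and $s\colon L\to V_0$ be $V_0$-linear maps, and set $\lambda\colonequals\lambda'\hh_1(\phi)$. Assume the following conditions hold.
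\begin{enumerate}[\quad\rm(a)]
\item The map $\hh_*(\phi)$ lifts to a morphism of $A$-complexes $\widetilde\phi\colon G\to A\otimes\hh_*(K')$, where the target has zero differential.
\item The composition $\hh_1(G)\to V_1\xrightarrow{\lambda}L$ is surjective.
\item One has $s\ne0$ and $\hh_0(\phi)s=0$.
\item The map $s$ is induced by a morphism $L\to\trunc K$ in $\dcat P$.
\end{enumerate}
Then the $A'$-complex $F\colonequals(A'\otimes_AG,\ d+\eta s\lambda)$ has a derived $B'$-action. The $B'$-module $\hh_0(F)$ is nonzero and cyclic, and the nonzero ideal $\eta s(L)$ annihilates it.

If in addition $s(L)$ annihilates the image of $\hh_i(G)\to V_i$ for each $i\ge1$, then $\eta s(L)$ annihilates $\hh_*(F)$.
\end{proposition}

Here $s\lambda\colon V_1\to V_0$ is extended by zero to the other $V_i$.

\begin{proof}
We begin with the maps $U_j$ and $h_r$ from Lemma~\ref{le:transfer}.

\emph{Step 1: Changing the homotopies.} Let $\gamma_r\colon\hh_0(K')\to L$ be $k$-linear maps that represent $\lambda'\kappa(K')$. By \eqref{eq:natural} the maps $\gamma_r\hh_0(\phi)$ represent $\lambda\kappa(K)$. By (b) there is an $A$-linear map $\beta\colon A\otimes L\to G_1$, with values in cycles, such that $\lambda\ov\beta=\id_L$. Set
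\[
\Delta_r\colonequals\beta\circ(A\otimes\gamma_r)\circ\widetilde\phi_0\colon G_0\longrightarrow G_1\,,
\]
and extend it by zero to $G$. Both $d\Delta_r$ and $\Delta_rd$ are zero, so \eqref{eq:action} remains true when $h_r$ is replaced by $h_r-\Delta_r$. We make this replacement, and write $\kappa_i\in E(V_i,V_{i+1})$ for the class of the new family $(\ov h_r)$. By construction and by (c),
\begin{equation}
\label{eq:new}
\lambda\kappa_0=0\qquad\text{and}\qquad\kappa_0s=\kappa(K)s\,.
\end{equation}

\emph{Step 2: One has $\chi_i\lambda=0$ for each $i$.} As in the proof of \cite[Theorem~6.1]{BIK}, we examine the linear terms of the homotopy relations. Identify $G$ with $A\otimes V$ as a graded module. Modulo $\fm^2$ one can write
\[
d=\sum_ix_id_i\qquad\text{and}\qquad a(U)=a+\sum_ix_i\nu_i(a)\quad\text{for $a\in\Pi$.}
\]
The $\nu_i$ are derivations, and the $d_i$ are $V_0$-linear because $[d,U_j]=0$. The coefficient of $x_i$ in \eqref{eq:action}, restricted to $V_1$, gives
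\[
-\chi_i=d_i\kappa_1+\kappa_0d_i\qquad\text{in $E(V_1,V_1)$.}
\]
The coefficient of $x_i$ in $\widetilde\phi_1d=0$ shows that $\lambda d_i\colon V_2\to L$ is zero. With \eqref{eq:new}, it follows that $\chi_i\lambda=\lambda\chi_i=0$.

\emph{Step 3: One has $\kappa_0s\lambda=0$.} Let $W$ be a free resolution of $L$ over $P$. Condition (d) gives a $P$-linear morphism $W\to\trunc K$ inducing $s$, and hence morphisms of dg $K$-modules
\[
K\otimes_PL\xleftarrow{\ \simeq\ }K\otimes_PW\longrightarrow\trunc K\longleftarrow K\,.
\]
The differential of $K\otimes_PL$ is zero, so its class is $\sum_ie_i\chi_i$, with $e_i$ viewed as a map $L\to\hh_1(K\otimes_PL)$. Thus \eqref{eq:natural} yields $V_0$-linear maps $\psi_i\colon L\to V_1$ with $\kappa(K)s=\sum_i\psi_i\chi_i$. The assertion follows from \eqref{eq:new} and Step~2.

\emph{Step 4: The derived action.} Set $\delta=s\lambda$. We have shown that $\delta\kappa_0=0$ in $E(V_0,V_0)$ and that $\kappa_0\delta=0$ in $E(V_1,V_1)$. So there is a derivation $\nu$, from $\Pi$ to the $k$-linear endomorphisms of $V$ of degree zero, such that
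\[
\nu(r)=\delta\ov h_r+\ov h_r\delta\qquad\text{for $r\in\mc R$.}
\]
Since $\eta$ is a socle element of the maximal ideal and $G$ is minimal, $(d+\eta\delta)^2=0$. The maps $U_j'\colonequals U_j+\eta\nu(u_j)$ commute with $d+\eta\delta$, because $\delta$ is $V_0$-linear. Moreover
\[
r(U')-x_r\id=[d,h_r]+\eta\nu(r)=[d+\eta\delta,h_r]\,.
\]
As $B'$ is the quotient of $A'\otimes\Pi$ by the elements $r-x_r$, the $U_j'$ define a derived $B'$-action on $F$.

\emph{Step 5: The annihilator.} One has $k\otimes_{A'}\hh_0(F)=V_0$, so $\hh_0(F)$ is nonzero and cyclic. For $b\in s(L)$ the element $\eta b$ acts on $F$ by $\zeta\mapsto\eta\, b\ov\zeta$, where $\ov\zeta$ is the image of $\zeta$ in $V$. Suppose $\zeta$ has degree zero. Then $b\ov\zeta$ is in $s(L)$, so by (b) it equals $\delta\ov q$ for some cycle $q\in G_1$. Hence $\eta\, b\ov\zeta=(d+\eta\delta)q$ is a boundary.

If $\zeta$ is a cycle of $F$ of degree $i\ge1$, then setting $y=0$ turns it into a cycle of $G$. So $\ov\zeta$ is in the image of $\hh_i(G)$, and the last assertion follows.
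\end{proof}

The next lemma serves to verify the additional hypothesis of the proposition. The idea of differentiating Koszul cycles and applying Euler's formula is an old one; see Herzog~\cite{He}.

\begin{lemma}
\label{le:euler}
Give the variables $u_j$ non-negative weights, and suppose that the $f_i$ are homogeneous. Set $\wt(x_i)=\wt(e_i)=\wt(f_i)$. If $\zeta$ is a cycle of $X$ that is homogeneous of positive weight, then the class of $\ov\zeta$ lies in $P_+V$, where $P_+$ is the ideal generated by the variables of positive weight.
\end{lemma}

\begin{proof}
Let $\iota_i$ be the contraction on $K$ dual to $e_i$, and $d$ the differential of $K$. Write $\zeta=\zeta_0+\sum_ix_i\zeta_i$ modulo $\fm^2$, with $\zeta_0,\zeta_i$ homogeneous elements of $K$. The differential of $X$ is $d-\sum_ix_i\iota_i$, so
\begin{equation}
\label{eq:linear}
d\zeta_0=0\qquad\text{and}\qquad \iota_i\zeta_0=d\zeta_i\,.
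\end{equation}
Let $\partial_j=\partial/\partial u_j$ act on the coefficients of elements of $K$. One has $\partial_jd=d\partial_j+\sum_i(\partial_jf_i)\iota_i$, and hence $\xi_j\colonequals\partial_j\zeta_0+\sum_i(\partial_jf_i)\zeta_i$ is a cycle. Euler's formula and the equality $d(e_i\zeta_i)=f_i\zeta_i-e_i\iota_i\zeta_0$ give
\[
\sum_j\wt(u_j)u_j\xi_j-\sum_i\wt(f_i)\,d(e_i\zeta_i)=\wt(\zeta)\,\zeta_0\,.
\]
It remains to divide by $\wt(\zeta)$.
\end{proof}

When all the variables have positive weight, the lemma implies that the image of $\hh_1(G)$ lies in $(\bs u)V_1$. Condition (b) then forces $L=0$. So Proposition~\ref{pr:perturb} never applies to a quasi-homogeneous sequence.

\section{A minimal syzygy that lifts}
\label{se:syzygy}

Here we deduce from Theorem~\ref{th:identity} that conditions (a) and (b) can be met with $L=k$. For a sequence $\bs f^\circ$, we write $A^\circ$, $K^\circ$, and $X^\circ$ for the objects attached to it in \ref{ch:standard}.

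\begin{proposition}
\label{pr:syzygy}
There exist a polynomial ring $R=k[t_1,\dots,t_l]$, a sequence $\bs f^\circ$ generating an ideal with radical $(\bs t)$, a morphism of dg $R$-algebras $\phi^\circ\colon K^\circ\to C$ with $C$ bounded and in non-negative degrees, and an $R$-linear map $\lambda^\circ\colon\hh_1(C)\to R/(\bs t)=k$, for which the following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item There is a morphism of $A^\circ$-complexes $X^\circ\to A^\circ\otimes C$ whose reduction modulo the maximal ideal is homotopic to $\phi^\circ$ over $k$.
\item There is a cycle $q\in X^\circ_1$ with $\lambda^\circ(\phi^\circ(\ov q))=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{th:identity} with $c=N^2$. Pick $\Phi\in I^c\cap J^c$ and a $k$-linear map $\Lambda\colon S\to k$ that vanishes on $\fn(I\cap J)+IJ$ and has $\Lambda(\Phi)=1$. In characteristic zero, a product of $c$ elements of an ideal is a linear combination of $c$th powers of elements of that ideal. So there is a finite sequence $\bs a$, indexed by a disjoint union $\mc I\sqcup\mc J$, such that
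\[
(a_i\mid i\in\mc I)=I\,,\qquad(a_i\mid i\in\mc J)=J\,,\qquad \Phi\in(a_i^c\mid i\in\mc I)\cap(a_i^c\mid i\in\mc J)\,.
\]
Set $C\colonequals K(\bs a;S)$. If $\sum b_ie_i$ is a cycle in $C$, then $\sum_{i\in\mc I}b_ia_i$ lies in $I\cap J$; if it is a boundary, this element lies in $IJ$. Thus the formula
\[
\lambda^\circ\Big(\sum b_ie_i\Big)\colonequals\Lambda\Big(\sum_{i\in\mc I}b_ia_i\Big)
\]
defines an $S$-linear map $\hh_1(C)\to k$.

For each index $i$ adjoin variables $v_{i1},\dots,v_{iN}$, and set $R\colonequals S[\bs v]$. Let $\bs f^\circ$ consist of the elements
\[
f_{i0}\colonequals a_i+v_{i1}\cdots v_{iN}\qquad\text{and}\qquad f_{ij}\colonequals v_{ij}^N\quad\text{for $1\le j\le N$.}
\]
The radical of $(\bs f^\circ)$ contains $\bs v$ and $I$, and hence all the variables of $R$. Let $\phi^\circ$ be the morphism of dg $S$-algebras that sends $e_{i0}$ to $e_i$, and sends $v_{ij}$ and $e_{ij}$ to zero for $j\ge1$. It makes $C$ a dg $R$-algebra, and $\lambda^\circ$ is $R$-linear.

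(1) The subalgebra of $k[\bs v]$ generated by the $v_{i1}\cdots v_{iN}$ and the $v_{ij}^N$ is spanned by the monomials in which, for each $i$, the exponents of $v_{i1},\dots,v_{iN}$ are congruent to each other modulo $N$. The projection that kills all other monomials is linear over this subalgebra. The subalgebra is the quotient of $k[\bs x]$ by the binomials $x_{i0}^N-x_{i1}\cdots x_{iN}$. These lie in $(\bs x)^N$, so it maps onto $A^\circ$. We obtain a $k[\bs x]$-linear map $\rho\colon k[\bs v]\to A^\circ$ whose composition with $A^\circ\to k$ is evaluation at $\bs v=0$.

Let $Q$ be a polynomial ring over $k$ on variables $\alpha_i$, mapping to $S$ by $\alpha_i\mapsto a_i$. Define $X_Q$, $C_Q$, and $\phi_Q$ in the same way as $X^\circ$, $C$, and $\phi^\circ$, with $(Q,\bs\alpha)$ in place of $(S,\bs a)$. Setting $\bs\alpha=0$ and applying $\rho$ gives an $(A^\circ\otimes Q)$-linear map
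\[
\hh_0(X_Q)=A^\circ\otimes_{k[\bs x]}Q[\bs v]\longrightarrow A^\circ\,.
\]
Over $A^\circ\otimes Q$, the complex $X_Q$ consists of free modules and $A^\circ\otimes C_Q$ is a resolution of $A^\circ$. So the map above lifts to a morphism $X_Q\to A^\circ\otimes C_Q$. Its reduction and $\phi_Q$ are morphisms from a complex of free $Q$-modules to the resolution $C_Q$ of $k$, and they agree on $\hh_0$. Hence they are homotopic. Now apply $S\otimes_Q-$.

(2) Let $X'$ and $X''$ be the dg subalgebras of $X^\circ$ generated over $A^\circ\otimes R$ by the $e_{ij}$ with $i\in\mc I$, and with $i\in\mc J$, respectively. One has $a_i^N\in(f_{i0},\dots,f_{iN})$, and so $a_i^c\in(f_{i0},\dots,f_{iN})^N$. For $i\in\mc I$ the equalities $f_{ij}=x_{ij}$ hold in $\hh_0(X')$, so $a_i^c$ is zero there. Therefore $\Phi=dq'$ for some $q'\in X'_1$. Likewise $\Phi=dq''$ with $q''\in X''_1$. The cycle $q\colonequals q'-q''$ satisfies
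\[
\lambda^\circ(\phi^\circ(\ov q))=\Lambda\big(d\phi^\circ(\ov{q'})\big)=\Lambda(\Phi)=1\,.\qedhere
\]
\end{proof}

\section{A family of artinian algebras}
\label{se:family}

Conditions (c) and (d) will come from the one-parameter family described below. Set $O\colonequals k[z]_{(z)}$. We grade $O[\bs w]$ by giving $z$ weight zero and each variable $w_j$ weight one.

\begin{proposition}
\label{pr:family}
There exist variables $\bs w$, a sequence $\bs g$ of homogeneous elements of $k[z,\bs w]$ of weight $1$ or $2$ that includes all the $w_j^2$, and integers $a\ge b\ge1$, such that $\Gamma\colonequals K(\bs g;O[\bs w])$ has the following properties.
\begin{enumerate}[\quad\rm(1)]
\item In weights less than $b+2N$, the module $\hh_0(\Gamma)$ is free over $O$ and $\hh_i(\Gamma)=0$ for $i\ge1$.
\item The module $\hh_0(\Gamma)$ is zero in weights greater than $a$, and its component of weight $a$ is nonzero and of finite length.
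\item The module $\hh_1(\Gamma)$ is zero in weights at least $a+b$.
\end{enumerate}
\end{proposition}

We first describe the special fiber. Let $M\ge48(N+1)$ be a multiple of $3\cdot2^{13}$. Let $\xi_1,\dots,\xi_M$ be a list of vectors in which each element of $\{\pm1\}^{12}$ occurs equally often, ordered so that $\xi_{2j-1}=\xi_{2j}$. Writing $\xi_{ji}$ for the coordinates of $\xi_j$, set
\[
T\colonequals k[w_1,\dots,w_M]/(w_1^2,\dots,w_M^2)\qquad\text{and}\qquad\ell_i\colonequals\sum_j\xi_{ji}w_j\quad\text{for $1\le i\le12$.}
\]
The estimate below comes from the positivity of a Laplacian, in the manner of Bochner and of Kostant~\cite{Ko}. For a single linear form the computation is the usual proof of the Lefschetz property of $T$; cf.~\cite{St}.

\begin{lemma}
\label{le:bochner}
The module $\hh_i(K(\bs\ell;T))$ is zero in weights less than $M/12$ for each $i\ge1$. For $i=1$ it is also zero in weights greater than $13M/24+1$.
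\end{lemma}

\begin{proof}
The complex is defined over $\mbb Q$, so we may assume $k=\mbb R$. Declare the monomial basis of $K(\bs\ell;T)=T\otimes\bigwedge\mbb R^{12}$ to be orthonormal. Let $\varepsilon_j$ be exterior multiplication by $\xi_j$, so that $d=\sum_jw_j\otimes\varepsilon_j^*$. Let $\sigma_j$ act on $T$ by $-1$ on the monomials divisible by $w_j$ and by $1$ on the others. Then $w_j^*w_j-w_jw_j^*=\sigma_j$, and $w_j^*$ commutes with $w_{j'}$ for $j\ne j'$. Also $\varepsilon_j^*\varepsilon_{j'}+\varepsilon_{j'}\varepsilon_j^*=\langle\xi_j,\xi_{j'}\rangle$. These relations give two expressions for the Laplacian:
\[
dd^*+d^*d=\sum_i\ell_i\ell_i^*+\sum_j\sigma_j\otimes\varepsilon_j\varepsilon_j^*
=\sum_i\ell_i^*\ell_i-\sum_j\sigma_j\otimes\varepsilon_j^*\varepsilon_j\,.
\]
In each of them the sum over $i$ is positive semidefinite. So the homology vanishes in any degree and weight where one of the terms involving $j$ is positive definite.

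Let $w_Z$ be the monomial with support $Z$. The subspace $w_Z\otimes\bigwedge^i\mbb R^{12}$ has weight $|Z|+i$. On it, $\sum_j\sigma_j\otimes\varepsilon_j\varepsilon_j^*$ acts as the derivation extending the symmetric matrix
\[
\Omega\colonequals M\id-2\sum_{j\in Z}\xi_j\xi_j^{\mathsf T}\,;
\]
here we use $\sum_j\xi_j\xi_j^{\mathsf T}=M\id$. A unit vector $\xi$ satisfies $\sum_j\langle\xi_j,\xi\rangle^4\le3M$, and hence $\sum_{j\in Z}\langle\xi_j,\xi\rangle^2\le(3M|Z|)^{1/2}$. Thus $\Omega$ is positive definite when $|Z|<M/12$. This proves the first assertion.

The operator $-\sum_j\sigma_j\otimes\varepsilon_j^*\varepsilon_j$ acts as the same derivation plus the scalar $12(2|Z|-M)$. Since $\Omega\ge-M\id$, for $i=1$ it is bounded below by $24|Z|-13M$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:family}]
Set $\ell'_1=w_1$, $\ell'_2=w_2+\dots+w_M$, and $\ell'_i=0$ for $i\ge3$. Let $\bs g$ consist of the $w_j^2$ and the twelve forms $(1-z)\ell_i+z\ell'_i$.

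(2) Let $H$ be the component of weight $M/2$ of $k[z,\bs w]/(\bs g)$; it is a finitely generated $k[z]$-module. The nonzero element $\prod_{j=1}^{M/2}(w_{2j-1}-w_{2j})$ of $T$ is annihilated by each $\ell_i$, because $\xi_{2j-1}=\xi_{2j}$. Multiplication is a perfect pairing on $T_{M/2}$, so $(\bs\ell)$ does not contain $T_{M/2}$. Thus $H/zH\ne0$.

On the other hand, work in $T/(w_1)$, over $\mbb R$, and put $\ell=\ell_2'$. In weight $M/2$ one has $\ell\ell^*=\ell^*\ell-\sum_{j\ge2}\sigma_j=\ell^*\ell+\id$, so multiplication by $\ell$ is onto this component. Thus $H/(z-1)H=0$, and $H$ is a torsion module.

It follows that $\hh_0(\Gamma)$ is nonzero in weight $M/2$, and of finite length in all weights from $M/2$ on. It is zero in weights above $M$. Let $a\ge M/2$ be the largest weight in which it is nonzero.

(1) and (3): Set $b\colonequals M/24+2$, so that $b+2N\le M/12$ and $a+b\ge13M/24+2$. The complex $\Gamma/z\Gamma$ is quasi-isomorphic to $K(\bs\ell;T)$. In each weight $\Gamma$ is a finite free $O$-complex, so it is homotopy equivalent to one whose rank in degree $i$ is the dimension of the corresponding component of $\hh_i(\Gamma/z\Gamma)$. Now apply Lemma~\ref{le:bochner}.
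\end{proof}

\begin{chunk}
\label{ch:omega}
For a weighted module or complex $Y$, write $Y_{<j}$ for its quotient by the part of weight at least $j$. Fix an element $\omega\in k[z,\bs w]$ of weight $a$ whose class in $\hh_0(\Gamma)$ is nonzero. This class is annihilated by $\bs w$. Fix a power $t$ of $z$ that annihilates the component of weight $a$ of $\hh_0(\Gamma)$; then the class of $\omega$ is not in $t\hh_0(\Gamma)$. Since $t\omega$ is a boundary, there is an $O$-linear morphism
\begin{equation}
\label{eq:omega}
K(t;O)\longrightarrow\Gamma\qquad\text{with $1\mapsto\omega$,}
\end{equation}
that raises weights by $a$. Finally, set $D\colonequals\hh_0(\Gamma)_{<b}$. This is an $O[\bs w]$-algebra that is free of finite rank over $O$, and hence over $k[t]_{(t)}$.
\end{chunk}

\begin{lemma}
\label{le:family}
The following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item There is a morphism $D/tD\to\trunc\Gamma$ in $\dcat{O[\bs w]}$ that sends $1$ to the class of $\omega$.
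\item Let $A=k[\bs x]/(\bs x)^N$, with one variable for each element of $\bs g$. The canonical map $\Gamma\to D$ lifts to an $(A\otimes O)$-linear morphism
\[
K(\bs g-\bs x;A\otimes O[\bs w])\longrightarrow A\otimes D\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend \eqref{eq:omega} to a $\Gamma$-linear morphism $K(t;O)\otimes_O\Gamma\to\Gamma$. It induces the middle map in the diagram
\[
D/tD\longleftarrow(K(t;O)\otimes_O\Gamma)_{<b}\longrightarrow(\trunc\Gamma)_{<a+b}\longleftarrow\trunc\Gamma\,.
\]
The map on the left is a quasi-isomorphism by part (1) of Proposition~\ref{pr:family}, and the one on the right by parts (2) and (3).

(2) Let $x_i$ act on $O[\bs w]$ as $g_i$, and give it the weight of $g_i$. Then $\hh_i(\Gamma)=\Tor_i^{O[\bs x]}(O,O[\bs w])$. Set $j=b+2N$. As $\hh_0(\Gamma)_{<j}$ is free, it lifts to a graded $O$-submodule of $O[\bs w]$. Since $\hh_1(\Gamma)_{<j}=0$, the graded form of Nakayama's Lemma shows that the resulting map $k[\bs x]\otimes\hh_0(\Gamma)_{<j}\to O[\bs w]$ is bijective in weights less than $j$. The module $A\otimes D$ is a quotient of the source, and is concentrated in those weights. We get an $O[\bs x]$-linear map $O[\bs w]\to A\otimes D$ that lifts $O[\bs w]\to D$. It factors through $A\otimes_{k[\bs x]}O[\bs w]$, which is the degree zero homology of the Koszul complex in the statement.
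\end{proof}

\section{The counterexample}
\label{se:proof}

We are now ready to prove Theorem~\ref{th:main}. The construction attaches one copy of the family from Section~\ref{se:family} to each variable of the ring from Section~\ref{se:syzygy}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $R=k[t_1,\dots,t_l]$, $\bs f^\circ$, $C$, $\phi^\circ$, $\lambda^\circ$, and $q$ be as in Proposition~\ref{pr:syzygy}. Set
\[
P\colonequals k[z,\bs w]^{\otimes l}\,,\qquad\bs\Gamma\colonequals\Gamma^{\otimes l}\,,\qquad\bs D\colonequals D^{\otimes l}\,,\qquad L\colonequals(D/tD)^{\otimes l}\,,\qquad\bs\omega\colonequals\omega^{\otimes l}\,.
\]
Embed $R$ in the polynomial ring $P$ by sending $t_j$ to the element $t$ of the $j$th factor. Let $\bs f$ consist of $\bs f^\circ$ and the $l$ copies of $\bs g$. The radical of $(\bs f)$ is generated by the variables of $P$, so the notation of \ref{ch:standard} applies. The ring $L$ is a quotient of $V_0$.

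The natural map $K\to K^\circ\otimes_R\bs\Gamma$ is a localization at polynomials that do not vanish at the origin. As $V$ is supported at the origin, it is a quasi-isomorphism. Let $\phi$ be the morphism of dg algebras
\[
\phi\colon K\longrightarrow K^\circ\otimes_R\bs\Gamma\longrightarrow C\otimes_R\bs D\equalscolon K'\,.
\]
The $R$-module $\bs D$ is flat, so one can define
\[
\lambda'\colonequals\lambda^\circ\otimes_R\bs D\colon\hh_1(K')=\hh_1(C)\otimes_R\bs D\longrightarrow k\otimes_R\bs D=L\,.
\]
We verify the hypotheses of Proposition~\ref{pr:perturb}; the map $s$ is defined along the way.

(a) Since $D$ is finite free over $k[t]_{(t)}$, a $k$-linear section of $D\to D/tD$ gives an $R$-linear map $R\otimes L\to\bs D$ that is again a localization at polynomials not vanishing at the origin. Thus $Y\otimes L\to Y\otimes_R\bs D$ is a quasi-isomorphism for any $R$-complex $Y$ whose homology is supported at the origin. Set $X^\circ_A\colonequals A\otimes_{A^\circ}X^\circ$, and consider the morphisms of $A$-complexes
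\[
X\longrightarrow X^\circ_A\otimes_R\bs D\xleftarrow{\ \simeq\ }X^\circ_A\otimes L\longrightarrow A\otimes C\otimes L\xrightarrow{\ \simeq\ }A\otimes K'\,.
\]
The first one is obtained by applying Lemma~\ref{le:family}(2) to each copy of $\bs g$, and the third comes from Proposition~\ref{pr:syzygy}(1). All these are bounded complexes of flat, and hence free, $A$-modules, so the quasi-isomorphisms are homotopy equivalences. We get a morphism $G\to A\otimes K'$. Because $\phi^\circ$ is $R$-linear, its reduction induces $\hh_*(\phi)$. Compose it with the extension of a $k$-linear morphism $K'\to\hh_*(K')$ that induces the identity in homology.

(b) The image of $q$ in $X$ is a cycle, and $\lambda(\ov q)=1$. The map $\hh_1(X)\to L$ is $P$-linear, so it is surjective.

(d) By the K\"unneth formula, $\bs\Gamma\to(\trunc\Gamma)^{\otimes l}$ is bijective on $\hh_0$ and $\hh_1$. So Lemma~\ref{le:family}(1) gives morphisms in $\dcat P$:
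\[
L\longrightarrow\trunc\big((\trunc\Gamma)^{\otimes l}\big)\simeq\trunc\bs\Gamma\longrightarrow\trunc(K^\circ\otimes_R\bs\Gamma)\simeq\trunc K\,.
\]
Let $s\colon L\to V_0$ be the induced map. It sends $1$ to $\bs\omega$.

(c) The element $\bs\omega$ is nonzero in $V_0/(\bs t)V_0=(\hh_0(\Gamma)/t\hh_0(\Gamma))^{\otimes l}$, by \ref{ch:omega}. It is zero in $\bs D$, because $a\ge b$.

Next we verify that $\bs\omega$ annihilates the image of $\hh_i(X)\to V_i$ for $i\ge1$. Grade $P$ by the total weight in the copies of $\bs w$. The sequence $\bs f$ is homogeneous, so it suffices to treat a homogeneous cycle $\zeta\in X_i$. If its weight is positive, then Lemma~\ref{le:euler} applies, since $P_+\bs\omega=0$ in $V_0$.

Suppose $\zeta$ has weight zero. The part of $K$ of weight zero lies in $K(\bs f^\circ;P)$, and $(\bs f^\circ)\subseteq(\bs t)$. So \eqref{eq:linear} shows that every contraction of $\ov\zeta$ has coefficients in $(\bs t)P$. As $i\ge1$, so does $\ov\zeta$. It is therefore a boundary in the complex
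\[
K(\bs f^\circ;P)\otimes_PK(\bs t;P)\simeq K(\bs f^\circ;P/(\bs t)P)\,.
\]
The tensor power of \eqref{eq:omega} yields a morphism from the complex on the left to $K^\circ\otimes_R\bs\Gamma\simeq K$ that takes $\ov\zeta$ to $\bs\omega\ov\zeta$. Thus $\bs\omega\ov\zeta$ is zero in $V_i$.

Proposition~\ref{pr:perturb} now provides rings $A'$ and $B'$ and a complex $F$ with properties (2) and (3) of the theorem. The complex is concentrated in degrees $0,\dots,n-m$. Since $N\ge2$, one has $\edim A'=n+1$ and $\edim B'=m+1$. This gives (1).
\end{proof}

\section{Consequences}
\label{se:consequences}

In this section we justify Corollary~\ref{co:variants}. Let $A'$, $B'$, and $F$ be the rings and the complex just constructed, with $k=\mbb Q$, and set $p=n-m$.

\begin{proof}[Proof of Corollary~\ref{co:variants}]
(1) Let $W$ be the injective hull of the residue field of $A'$. The trivial extension $A''\colonequals A'\ltimes W$ is an artinian Gorenstein local ring; see \cite[Section~3.3]{BH}. Set
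\[
B''\colonequals A''\otimes_{A'}B'=B'\ltimes(B'\otimes_{A'}W)\qquad\text{and}\qquad F''\colonequals A''\otimes_{A'}F\,.
\]
Both embedding dimensions increase by the minimal number of generators of $W$, so $\edim A''-\edim B''=p$. The ring $B''$ has a derived action on $F''$. Being commutative, it also has one on the complex
\[
F''\oplus\Sigma^p\Hom_{A''}(F'',A'')\,,
\]
which is concentrated in degrees $0,\dots,p$ and has the required duality. If its homology in degree zero were free over $B''$, then so would be the direct summand $\hh_0(F'')$. Then $B'\otimes_{B''}\hh_0(F'')=\hh_0(F)$ would be free over $B'$, which it is not.

(2) Only finitely many rational numbers occur in $\bs f$, in the matrices of the differential, the $U_j'$, and the $h_r$, and in identities that express powers of the $u_j$ as elements of $(\bs f)$. If $\ell$ divides none of their denominators, these data define a complex over $\mbb Z_\ell[\bs x,y]/(\bs x,y)^N$ with a derived action of $\mbb Z_\ell[\bs u,y]/(\bs f,y)^N$. Both rings are finite local $\mbb Z_\ell$-algebras, of embedding dimensions $n+2$ and $m+2$. By generic freeness they are flat when $\ell$ is large. The homology in degree zero is nonzero and not free, because that is so after inverting $\ell$.
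\end{proof}

A second question, near the end of \cite[Section~6]{BIK}, is whether a complex as in Question~\ref{qu:main} is always quasi-isomorphic to the Koszul complex on $\edim A-\edim B$ commuting endomorphisms of $F_0$. A small standard complex already shows that this is not so.

\begin{example}
Let $\bs f$ consist of the six quadratic monomials in three variables. By Lemma~\ref{le:transfer}, the complex $G$ satisfies the hypotheses of Question~\ref{qu:main}, with $p=3$. The alternating sum of the Hilbert series of the $V_i$ is
\[
(1-t^2)^6/(1-t)^3=1+3t-8t^3-6t^4+\cdots\,.
\]
Since $K_i$ is zero in weights less than $6$ for $i\ge3$, the rank of $G_1$ is at least $14$. The rank of $G_0$ is $4$, so a Koszul complex on three endomorphisms of $G_0$ has rank $12$ in degree one. It cannot be quasi-isomorphic to the minimal complex $G$.
\end{example}

\appendix

\section{Minimal generators of an intersection of ideals}
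\label{se:appendix}

It remains to prove Theorem~\ref{th:identity}. We construct a polynomial with one monomial for each edge of a finite bipartite graph, in such a way that the monomials at any vertex add up to a product of $c$ factors. The two kinds of vertices then yield two expressions of the polynomial as a sum of products. The monomials have different degrees, and the graph is so well connected that no grading can compensate for this. The idea of excluding weightings by a finite configuration was suggested by Greechie's lattices without states~\cite{Gr}.

\begin{chunk}
\label{ch:shuffles}
For $\epsilon\in\{0,1\}^c$ put $|\epsilon|=\sum_i\epsilon_i$ and
\[
\Omega_\epsilon\colonequals\{(i,j)\mid 1\le i\le c\text{ and }1\le j\le2c+\epsilon_i\}\,.
\]
This set has $n_\epsilon\colonequals2c^2+|\epsilon|$ elements. Its \emph{rows} are the subsets on which $i$ is constant. Choose bijections $\beta,\beta'\colon\Omega_\epsilon\to\{1,\dots,n_\epsilon\}=\mbb Z/n_\epsilon$ such that $\beta$ takes the rows to intervals, and $\beta'$ takes them to the congruence classes modulo $c$ in $\{1,\dots,n_\epsilon\}$. Let $\mu$ be a common multiple of the $n_\epsilon$. For $\gamma\in\mbb Z/\mu$ define a permutation of $\Omega_\epsilon$ by
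\[
\pi_{\epsilon,\gamma}(\omega)\colonequals{\beta'}^{-1}(\beta(\omega)+\gamma)\,.
\]
A cyclic interval of length at least $2c$ contains $c$ consecutive elements of $\{1,\dots,n_\epsilon\}$. So these permutations have the following properties.
\begin{enumerate}[\quad\rm(i)]
\item The image of any row under $\pi_{\epsilon,\gamma}$, or under its inverse, meets every row.
\item For any $\omega,\omega'\in\Omega_\epsilon$ there is a $\gamma$ with $\pi_{\epsilon,\gamma}(\omega)=\omega'$.
\end{enumerate}

A \emph{letter} is an element of $\{0,1\}\times\mbb Z/\mu$, and a \emph{word} is a sequence $\alpha$ of $c$ letters $\alpha_i=(\epsilon_i,\gamma_i)$. The \emph{type} of $\alpha$ is $\epsilon=(\epsilon_1,\dots,\epsilon_c)$, and its \emph{sum} is $\gamma=\sum_i\gamma_i$. For each $1\le i\le c$ and each letter $a$, let $\mc X_{i,a}$ be a copy of $\{1,\dots,2c+\epsilon(a)\}$, where $\epsilon(a)$ is the first component of $a$. Let $\mc X$ be the disjoint union of these sets.

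For a word $\alpha$ of type $\epsilon$ and sum $\gamma$, we identify $\Omega_\epsilon$ with the subset $\mc X_\alpha\colonequals\bigcup_i\mc X_{i,\alpha_i}$. Let $\pi_\alpha$ be the permutation of $\mc X$ that is $\pi_{\epsilon,\gamma}$ on $\mc X_\alpha$ and the identity elsewhere.
\end{chunk}

\begin{chunk}
\label{ch:graph}
Let $Y$ be the bipartite graph with one black and one white vertex for each permutation $\sigma$ of $\mc X$, and with the following edges. For each $\sigma$ and each word $\alpha$, an edge labelled $\alpha$ joins the black vertex $\sigma$ to the white vertex $\sigma\pi_\alpha^{-1}$. The elements of $\sigma(\mc X_\alpha)$ are called the \emph{marks} of this edge. Thus any vertex $\sigma$, black or white, lies on exactly one edge labelled $\alpha$, and its set of marks is $\sigma(\mc X_\alpha)$.

For $Z\subseteq\mc X$, a \emph{$Z$-edge} is an edge whose marks include $Z$. A \emph{$Z$-component} is a connected component of the subgraph formed by all the vertices and the $Z$-edges. We write $x$ in place of $\{x\}$.

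Fix a vertex $\sigma$ and take $Z=\sigma(\mc X_{i,a})$. The $Z$-edges at $\sigma$ are those whose label has $\alpha_i=a$. Let $\sigma'$ be the other end of one of them. By (i), the set ${\sigma'}^{-1}(Z)=\pi_\alpha^{\pm1}(\mc X_{i,a})$ meets $\mc X_{i',\alpha_{i'}}$ for every $i'$, so no other $Z$-edge contains $\sigma'$. Therefore the $Z$-component of $\sigma$ is a star with center $\sigma$. In particular it is a tree.
\end{chunk}

Given a finite bipartite graph $Y$ with set of edges $\mc E$, let $Y^+$ be the following finite covering of it. Its vertices are the pairs $(y,\theta)$, with $y$ a vertex of $Y$ and $\theta\in\mbb F_2^{\mc E}$. An edge $e$ from $y$ to $y'$ lifts to edges from $(y,\theta)$ to $(y',\theta+e)$. Colors, labels, marks, and the permutations attached to vertices are pulled back to coverings.

The lemma below is an elementary statement of the kind proved, in much stronger forms, by Otto~\cite{Ot}.

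\begin{lemma}
\label{le:cover}
Let $y,y'$ be vertices of $Y^{++}$, and $Z$ a nonempty subset of $\mc X$. Assume that the $Z$-component of the image of $y$ in $Y$ is a tree. If $y'$ lies in the $x$-component of $y$ for each $x\in Z$, then it lies in the $Z$-component of $y$.
\end{lemma}

\begin{proof}
We start with a remark that applies to both $Y^+\to Y$ and $Y^{++}\to Y^+$. Suppose that two vertices $(v,\theta)$ and $(v',\theta')$ of the covering are joined by a path of $x$-edges for each $x\in Z$. The projections of these paths all define the same $\mbb F_2$-chain, namely $\theta+\theta'$. Every edge of this chain lies on each projected path, so it is a $Z$-edge. The boundary of the chain is $v+v'$, and hence $v$ and $v'$ lie in the same $Z$-component.

Write $y=(v,\theta)$ and $y'=(v',\theta')$, with $v,v'$ in $Y^+$. By the remark, an edge of the chain $\theta+\theta'$ is a $Z$-edge whose ends lie in the $x$-component of $v$ for each $x\in Z$. By the remark for $Y^+\to Y$, this edge lies over the tree in the statement. The preimage of that tree in $Y^+$ is a forest. So $\theta+\theta'$ is the chain of a path from $v$ to $v'$ in this forest. The lift of that path starting at $y$ consists of $Z$-edges and ends at $y'$.
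\end{proof}

\begin{chunk}
\label{ch:ideals}
From now on vertices and edges are those of $Y^{++}$. Let $S$ be the polynomial ring over $k$ with one variable for each pair consisting of an element $x\in\mc X$ and an $x$-component. Write $u_x(y)$ for the variable given by $x$ and the $x$-component of the vertex $y$. For a vertex $y$ with permutation $\sigma$, an index $1\le i\le c$, and a letter $a$, set
\[
m(y,i,a)\colonequals\prod_{x\in\sigma(\mc X_{i,a})}u_x(y)\qquad\text{and}\qquad f(y,i)\colonequals\sum_a m(y,i,a)\,.
\]
Let $I$ be the ideal generated by the $f(y,i)$ with $y$ black and by the squares of the variables. Let $J$ be the ideal generated by the $f(y,i)$ with $y$ white.

For an edge $e$ with an end $y$, let $m_e$ be the product of the $u_x(y)$ over the marks $x$ of $e$. It is a squarefree monomial that does not depend on the choice of the end. If $e$ has label $\alpha$, then $m_e=\prod_im(y,i,\alpha_i)$. Therefore
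\[
\Phi\colonequals\sum_em_e=\sum_{y\text{ black}}\ \prod_{i=1}^cf(y,i)=\sum_{y\text{ white}}\ \prod_{i=1}^cf(y,i)
\]
belongs to $I^c\cap J^c$.
\end{chunk}

\begin{lemma}
\label{le:divisors}
If $m(y,i,a)$ divides $m_e$, then $y$ is an end of $e$ and the label of $e$ has $\alpha_i=a$. In particular, the monomials $m_e$ are pairwise distinct.
\end{lemma}

\begin{proof}
Set $Z=\sigma(\mc X_{i,a})$, where $\sigma$ is the permutation of $y$. The hypothesis says that $e$ is a $Z$-edge whose ends lie in the $x$-component of $y$ for each $x\in Z$. By \ref{ch:graph} and Lemma~\ref{le:cover}, the edge $e$ lies in the $Z$-component of $y$. This component is a connected covering of a star, so it is a star with center $y$. The first assertion follows. So does the second, for an edge is determined by one end and its label.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:identity}]
Suppose that $\Phi$ is in $\fn(I\cap J)+IJ$. Then
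\[
\Phi=\sum_uu\,g_u+\Psi\,,
\]
where $u$ runs over the variables, each $g_u$ is in $I\cap J$, and $\Psi$ is a $k$-linear combination of products of a generator of $I$ and a generator of $J$. The polynomial $\Psi$ has degree at most $4c+2$, which is less than $2c^2$. So none of the monomials $m_e$ occurs in it.

Let $y$ be a vertex with permutation $\sigma$, let $\alpha$ be a word of type $\epsilon$, and let $e$ be the edge at $y$ labelled $\alpha$. An element $\omega$ of $\Omega_\epsilon=\mc X_\alpha$ determines a variable $u=u_{\sigma(\omega)}(y)$ dividing $m_e$. Define
\[
\psi_y(\alpha,\omega)\colonequals\text{the coefficient of $m_e/u$ in $g_u$.}
\]
The coefficient of $m_e$ in $\Phi$ is $1$, and so
\begin{equation}
\label{eq:one}
\sum_{\omega\in\Omega_\epsilon}\psi_y(\alpha,\omega)=1\,.
\end{equation}

Call a function of $\alpha$ \emph{degenerate} if it is a sum of functions each of which is independent of one of the letters of $\alpha$. Fix $y$ and $\omega=(i,j)$. We claim that $\psi_y(\alpha,\omega)$ is degenerate, on the set of words for which it is defined. The variable $u$ depends only on the letter $\alpha_i$. If $y$ is black, then, modulo squares of variables, write
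\[
g_u=\sum_{y'\text{ black}}\ \sum_{i'}b_u(y',i')\,f(y',i')\,.
\]
By Lemma~\ref{le:divisors}, the only terms of these $f(y',i')$ that divide the squarefree monomial $m_e/u$ are the $m(y,i',\alpha_{i'})$ with $i'\ne i$. Hence
\[
\psi_y(\alpha,\omega)=\sum_{i'\ne i}\Big(\text{the coefficient of }\frac{m_e}{u\cdot m(y,i',\alpha_{i'})}\text{ in }b_u(y,i')\Big)\,,
\]
and the summand indexed by $i'$ is independent of $\alpha_{i'}$. If $y$ is white, argue in the same way with the generators of $J$. This proves the claim.

Let $\psi_\bullet$ and $\psi_\circ$ be the averages of $\psi_y$ over the black vertices and over the white vertices. They are degenerate for each $\omega$. The edges labelled $\alpha$ form a perfect matching. The variable determined by $\omega$ at the black end of such an edge is the one determined by $\pi_\alpha(\omega)$ at its white end. Thus, for $\alpha$ of type $\epsilon$ and sum $\gamma$,
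\begin{equation}
\label{eq:match}
\psi_\bullet(\alpha,\omega)=\psi_\circ(\alpha,\pi_{\epsilon,\gamma}(\omega))\,.
\end{equation}

Write $\ov\psi_\bullet(\epsilon,\omega)$ and $\ov\psi_\circ(\epsilon,\omega)$ for the averages over all words of type $\epsilon$. A function that is independent of one letter has the same average over the words of type $\epsilon$ and sum $\gamma$ as over all words of type $\epsilon$. The same is then true of degenerate functions. Averaging \eqref{eq:match} over the words of type $\epsilon$ and sum $\gamma$ therefore gives
\[
\ov\psi_\bullet(\epsilon,\omega)=\ov\psi_\circ(\epsilon,\pi_{\epsilon,\gamma}(\omega))\qquad\text{for every $\gamma$.}
\]
By \ref{ch:shuffles}(ii), the value $\ov\psi_\bullet(\epsilon,\omega)$ does not depend on $\omega$. By \eqref{eq:one}, it equals $1/n_\epsilon$.

Now take $\omega=(1,1)$. Since $\psi_\bullet$ is degenerate, $\ov\psi_\bullet(\epsilon,\omega)$ is a sum of functions on $\{0,1\}^c$ each of which is independent of one coordinate. Its alternating sum is thus zero. However, that sum is the rational number
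\[
\sum_{\epsilon\in\{0,1\}^c}\frac{(-1)^{|\epsilon|}}{2c^2+|\epsilon|}=\int_0^1t^{2c^2-1}(1-t)^c\,dt>0\,.
\]
This is a contradiction, because $k$ has characteristic zero.
\end{proof}

\end{document}
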